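\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Sharp thresholds for blow-up control and unidirectional transport\\ in asymmetric Raman-coupled waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study two coupled waveguides with saturating loss and gain and a nonlinear coupling of Raman type. Karthiga \emph{et al.} showed that this coupling can arrest blow-up for particular inputs in an integrable $\mathcal{PT}$ symmetric limit, and they examined the asymmetric system numerically. Here we treat the asymmetric system analytically, with Kerr terms included. We prove that blow-up has a sharp threshold, located where the Raman coefficient equals the nonlinear loss-gain coefficient. Below it an open set of inputs blows up. Above it exactly one trajectory does, up to a constant phase. If in addition the linear coupling $k$ does not exceed the linear gain $\gamma$, almost every input is transported to the gain waveguide with explicit bounds on the isolation and the output power. Under an explicit bound on the Kerr coefficients, all these inputs converge to one stationary mode. Without Kerr terms this includes every input launched into a single waveguide, at any power. The condition $k\le\gamma$ is also sharp, since for every $k>\gamma$ there are Raman parameters above threshold at which a second stable mode carries almost equal powers in the two waveguides.
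\end{abstract}
\maketitle

\section{Introduction}
\par Coupled waveguides with balanced loss and gain are the simplest optical realization of $\mathcal{PT}$ symmetry \cite{review}. When the symmetry is broken, light gathers in the amplifying waveguide whichever port it enters, which suggests their use as optical diodes \cite{ramezani}. The obstacle is unlimited growth of the power. For the Kerr dimer such growth is well understood \cite{kpt,pickton,bjf}. Several remedies have been explored, among them unequal loss and gain \cite{kominis}, gain saturation \cite{hassan}, two-photon loss \cite{tuquero}, and conservative cross-couplings that confine all trajectories of certain integrable dimers \cite{bpd}.

\par A further possibility is to balance the nonlinear loss and gain as well as the linear ones \cite{mmk}. The output power then saturates, but the nonlinear gain can drive a strong input to infinity within a finite distance. Karthiga, Chandrasekar, Senthilvelan and Lakshmanan \cite{kcsl} proposed to counter this with a coupling modelled on stimulated Raman scattering. For equal propagation constants they found two integrals of motion and reduced the problem to a particle in a potential. With this picture they exhibited inputs whose blow-up is removed by the coupling. The Raman process, however, requires unequal frequencies, and the two integrals are then lost. For that case Ref.~\cite{kcsl} gives numerical evidence, at one set of parameters, that the blow-up region shrinks and the localization improves. This leaves open (i) how strong the coupling has to be, (ii) how much of the blow-up region survives, and (iii) whether the inputs that do not blow up actually reach the unidirectional mode.

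\par In this article we answer the first two questions for all parameters of the asymmetric system, including self-trapping (Kerr) terms. We answer the third in a range of linear couplings that we show to be optimal. In place of integrability we use the fact that the ratio of the two fields obeys a Riccati equation whose damping coefficient is at least $2\gamma$ above the threshold.

\par The closest earlier work on the mechanism is that of Barashenkov, Jackson and Flach \cite{bjf}. They explained the absence of observable blow-up in an actively coupled dimer by the instability of its blow-up regime. They also used the monotonicity of the power imbalance in the broken phase of the Kerr dimer, and we adapt that step. Monotone functions of the Stokes variables appear for other dimers in Ref.~\cite{xks}. Our remaining tools are standard ones: equilibria at infinity \cite{matsue}, density functions in the sense of Rantzer \cite{rantzer}, and contraction in a block norm \cite{slotine,russo}.

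\par The article is arranged as follows. Section~\ref{model} introduces the model and states the results. Section~\ref{stokes} derives the reduced equations, and Sec.~\ref{modes} gives a stability criterion for the asymmetric modes. The blow-up threshold is established in Sec.~\ref{blow}. The regions $k\le\gamma$ and $k>\gamma$ are treated in Secs.~\ref{weak} and \ref{strong}, and inputs through a single waveguide in Sec.~\ref{single}. Section~\ref{summary} is a summary.

\section{Model}\label{model}
\par With $P_j=|\phi_j|^2$, the field amplitudes obey
\begin{align}
i\dot\phi_1&=\hat\omega_1\phi_1-i(\gamma-\alpha P_1+\chi_1P_2)\phi_1-k\phi_2,\nonumber\\
i\dot\phi_2&=\hat\omega_2\phi_2+i(\gamma-\alpha P_2+\chi_2P_1)\phi_2-k\phi_1,
\label{sys}
\end{align}
where a dot denotes $d/dz$ and $\hat\omega_j=\omega_j+g_{j1}P_1+g_{j2}P_2$. The linear loss-gain $\gamma$, the nonlinear loss-gain $\alpha$ and the linear coupling $k$ are positive. The Kerr coefficients $g_{jl}$ are arbitrary real numbers. We assume $\omega_1\ge\omega_2$ and $\chi_1\ge\chi_2\ge0$ throughout. The model of Ref.~\cite{kcsl} has $g_{jl}=0$ and obeys the Raman relation
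\begin{equation}
\chi_2=\chi,\qquad \chi_1=\chi\,\omega_1/\omega_2 .
\label{raman}
\end{equation}
We impose (\ref{raman}) only where we say so. We abbreviate
\begin{gather}
\Delta=\omega_1-\omega_2,\qquad \epsilon=\chi_1-\chi_2,\qquad p=P_1+P_2,\nonumber\\
c_j=\chi_j-\alpha,\qquad c=\tfrac12(c_1+c_2),\qquad \beta=2\alpha+c,\nonumber\\
\kappa_j=g_{1j}-g_{2j},\qquad \kappa=\max\{|\kappa_1|,|\kappa_2|\}.
\end{gather}
The $\mathcal{PT}$ symmetric case of Ref.~\cite{kcsl} has $\Delta=\epsilon=\kappa=0$.

\par An input is a point $(\phi_1(0),\phi_2(0))\in\mathbb C^2$. It blows up if $p\to\infty$ at a finite distance $z_*>0$. A set of inputs is called null if its Lebesgue measure is zero. The threshold condition is
\begin{equation}
\chi_2\ge\alpha\quad\text{and}\quad\chi_1>\alpha .
\label{cond}
\end{equation}
Under (\ref{raman}) it reads $\chi\ge\alpha$ if $\omega_1>\omega_2$, and $\chi>\alpha$ if $\omega_1=\omega_2$. We shall prove the following five statements.

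\par \textbf{(R1)} If (\ref{cond}) fails, a nonempty open set of inputs blows up. If (\ref{cond}) holds, exactly one solution blows up, apart from shifts in $z$ and multiplication by a constant phase. Along it, as $z\to z_*$,
\begin{equation}
P_1\sim\frac{1}{2\alpha(z_*-z)},\quad P_1P_2\to\frac{k^2}{(\alpha+\chi_2)^2+\kappa_1^2}.
\label{rate}
\end{equation}

\par \textbf{(R2)} Let (\ref{cond}) hold and $k\le\gamma$. Put $r_*=2k\alpha/(\gamma\beta)$ and $\mu=\frac12\min\{r_*,\sqrt2-1\}$. For every input outside a closed null set $E$, the solution exists for all $z\ge0$ and
\begin{gather}
\limsup_{z\to\infty}\left|\frac{\phi_1}{\phi_2}\right|\le\frac{r_*}{1+\sqrt{1-r_*^2}},\label{iso}\\
\frac{\gamma}{\alpha(1+\mu)}\le\liminf_{z\to\infty}p\le\limsup_{z\to\infty}p\le\frac\gamma\alpha .\label{power}
\end{gather}
If also $4\kappa\le c$, all these solutions converge exponentially to the same stationary mode, up to a constant phase.

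\par \textbf{(R3)} Let (\ref{cond}) hold, $\kappa=0$ and $\Delta>0$, with $k$ arbitrary. For every input outside a closed null set $E'$, the solution exists for all $z\ge0$, and $\limsup p$ is bounded independently of the input. If $\chi_2>\alpha$, there is $\epsilon_0(k,\gamma,\alpha,\chi_2,\Delta)>0$ such that for $0\le\epsilon\le\epsilon_0$ all these solutions converge exponentially to one mode with $P_2>P_1$, up to a constant phase.

\par \textbf{(R4)} Let $\kappa=0$. For every $k>\gamma$ and $\omega_2>0$ there is $\chi>\alpha$ such that, under (\ref{raman}) and for all small $\Delta>0$, the system has two modes that are exponentially stable up to phase. One of them has $P_1/P_2\to1$ as $\Delta\to0$ and violates (\ref{iso}).

\par \textbf{(R5)} If $\kappa=0$, no nonzero input with $\phi_1(0)=0$ or $\phi_2(0)=0$ belongs to the exceptional set of (R2) or of (R3).

\section{Stokes variable dynamics}\label{stokes}
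\par Following Ref.~\cite{kcsl} we set $s_0=P_1-P_2$ and $s_1-is_2=2\phi_1\phi_2^*$, so that $p^2=s_0^2+s_1^2+s_2^2$. We also introduce
\begin{gather}
N=c_2P_1+c_1P_2,\qquad G=2\gamma+N,\nonumber\\
D=\Delta+\kappa_1P_1+\kappa_2P_2,\qquad \sigma=\beta s_0-\tfrac12\epsilon p .
\end{gather}
Differentiation along (\ref{sys}) gives
\begin{align}
\dot p&=\sigma p-Gs_0=2(\alpha p-\gamma)s_0-2\epsilon P_1P_2,\label{pd}\\
\dot s_0&=\sigma s_0-Gp-2ks_2,\label{s0d}\\
\dot s_1&=\sigma s_1-Ds_2,\quad \dot s_2=\sigma s_2+Ds_1+2ks_0 .\label{s12d}
\end{align}
The ratio $u=\phi_1/\phi_2$ satisfies
\begin{equation}
\dot u=-(G+iD)u+ik(1-u^2).
\label{ric}
\end{equation}
Condition (\ref{cond}) ensures that $G\ge2\gamma+c_1P_2$ with $c_1>0$. It also gives $c>0$ and $\epsilon\le2c$.

\par To measure the imbalance we put $\rho=|u|=\tan\theta$ with $0\le\theta\le\pi/2$, and
\begin{equation}
t=-\frac{s_0}{p}=\cos2\theta,\qquad r=\frac{2|\phi_1\phi_2|}{p}=\sin2\theta .
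\end{equation}
Thus $t>0$ means $P_2>P_1$, and $\rho=r/(1+t)$, $N=p(c+\epsilon t/2)$. Equations (\ref{pd}) and (\ref{s0d}) yield $\dot t=Gr^2+2ks_2/p$. Since $|s_2|\le pr$,
\begin{equation}
\dot t\ge r(Gr-2k),\qquad |\dot\theta+\tfrac12Gr|\le k .
\label{td}
\end{equation}
The function $\theta$ is locally Lipschitz, and the second inequality holds except at the isolated zeros of $\phi_1\phi_2$. In terms of $m=\gamma/p-\alpha$, Eq.~(\ref{pd}) becomes
\begin{equation}
\dot m=-2\gamma t\,m+\tfrac12\gamma\epsilon r^2 .
\label{md}
\end{equation}
Equations (\ref{ric}) and (\ref{md}) form a closed system whose equilibria are the stationary modes $\phi_j\propto e^{-i\tilde\omega z}$. Suppose $(u,m)$ converges exponentially to an equilibrium. Then $\dot\phi_2/\phi_2$, a smooth function of $(u,m)$, converges exponentially to $-i\tilde\omega$. Hence the fields converge exponentially to that mode, up to a constant phase.

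\par We shall use two general facts. The first is the stable manifold theorem \cite{kelley,hartman}. The solutions of a smooth system that tend exponentially to an equilibrium fill an immersed manifold. This manifold is tangent to the spectral subspace of the eigenvalues with negative real part and has the same dimension. Other eigenvalues are allowed on the imaginary axis.

\par The second is a volume argument of the type used in Ref.~\cite{rantzer}. Let $F$ be the vector field of (\ref{sys}) on $\mathbb R^4$. The Kerr terms do not contribute to its divergence, which is
\begin{align}
\operatorname{div}F&=2(2\alpha+\chi_2)P_1-2(2\alpha+\chi_1)P_2\nonumber\\
&=2\sigma+2\alpha s_0 .
\label{div}
\end{align}
Let $M$ be a measurable set of inputs whose solutions exist and stay in $M$ for all $z\ge0$. Suppose that a weight $W>0$ is smooth near $M$, is integrable over $M$, and satisfies
\begin{equation}
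\operatorname{div}F+\dot W/W>0\quad\text{on }M .
\label{vol}
\end{equation}
Then $M$ is null. Otherwise, by Liouville's formula, the integral of $W$ over the image of $M$ at $z=1$ would exceed its integral over $M$. This is impossible because the image lies in $M$.

\section{Asymmetric modes and their stability}\label{modes}
\par In this section we assume (\ref{cond}), $\kappa=0$ and $\Delta>0$. For an equilibrium $u=\rho e^{i\psi}$ of (\ref{ric}) we have $G+i\Delta=ik(u^{-1}-u)$, that is,
\begin{equation}
Gr=2k\sin\psi,\qquad \Delta r=2kt\cos\psi .
\label{psi}
\end{equation}
In particular $t\ne0$. With $\Omega=\Delta/t$ it follows that
\begin{equation}
G+i\Delta+2iku=ik(u^{-1}+u)=Gt+i\Omega .
\label{expo}
\end{equation}
Equation (\ref{md}) gives $m=\epsilon r^2/(4t)$. For $t>0$ we then have $G=\mathcal G(t)$, where
\begin{equation}
\mathcal G(t)=\gamma\,\frac{\beta+\epsilon/(2t)}{\alpha+\epsilon r^2/(4t)},\qquad r^2=1-t^2 .
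\label{calG}
\end{equation}
So the modes with $P_2>P_1$ correspond one to one to the roots $t\in(0,1)$ of
\begin{equation}
\Phi(t)\equiv\tfrac14(1-t^2)\left[\mathcal G(t)^2+\Delta^2/t^2\right]=k^2 .
\label{Phi}
\end{equation}

\par We now linearize, writing $\delta u=u(w_1+iw_2)$. Then $\delta t=-r^2w_1$ and $\delta G=-(Np/\gamma)\delta m-\eta w_1$, where $\eta=\epsilon pr^2/2=2t(\gamma-\alpha p)$. For perturbations proportional to $e^{\lambda z}$, and with $y=\lambda+Gt$, we obtain
\begin{gather}
(y-\eta)w_1-\Omega w_2=(Np/\gamma)\,\delta m,\quad yw_2=-\Omega w_1,\nonumber\\
(y-Nt)\,\delta m=\frac{\gamma\epsilon r^2(1+t^2)}{2t}\,w_1 .
\end{gather}
The characteristic polynomial is
\begin{equation}
Q(y)=(y^2+\Omega^2)(y-Nt)-\eta y\,(y+N/t).
\end{equation}
Differentiating $\mathcal G=2\gamma+\gamma(c+\epsilon t/2)/(\alpha+m)$ along $m=\epsilon r^2/(4t)$ gives $r^2\mathcal G'=\eta(N+Gt^2)/(2\gamma t^2)$. Consequently
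\begin{align}
-4\gamma t^2\Phi'(t)&=2\gamma t(G^2t^2+\Omega^2)-\eta G(N+Gt^2)\nonumber\\
&=Q(Gt).
\end{align}

\par The roots of $Q$ have product $Nt\Omega^2>0$, so one of them, $y_1$, is positive. Their sum $Nt+\eta$ is less than $Gt$, because $\eta<2\gamma t$. Suppose that $Q(Gt)>0$. If all three roots are positive, each is less than $Gt$. Otherwise the other two are negative or complex conjugate. In that case $Q(Gt)>0$ forces $y_1<Gt$, and the real parts of the other two roots are negative or equal to $(Nt+\eta-y_1)/2<Gt$. Hence $\operatorname{Re}\lambda<0$ for all three roots. If instead $Q(Gt)<0$, a real root exceeds $Gt$. Thus a mode is exponentially stable if $\Phi'(t)<0$ and unstable if $\Phi'(t)>0$.

\section{Role of the nonlinear coupling in blow-up}\label{blow}
\par Here we prove (R1), with no restriction on $k$, $\Delta$ or $\kappa$. To bring infinity to a finite point we use $v=\phi_2/\phi_1$, $n=1/P_1$ and a new distance $\tau$ with $d\tau=P_1dz$. The pair $(v,n)$ fixes the fields up to a common phase, and
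\begin{align}
\frac{dv}{d\tau}&=\left[c_2+i\kappa_1+(c_1+i\kappa_2)|v|^2+(2\gamma+i\Delta)n\right]v\nonumber\\
&\quad+ikn(1-v^2),\nonumber\\
\frac{dn}{d\tau}&=2n\left[-\alpha+\chi_1|v|^2+\gamma n+kn\operatorname{Im}v\right].
\label{inf}
\end{align}
The origin of (\ref{inf}) has eigenvalues $-2\alpha$ and $c_2\pm i\kappa_1$. If a solution with $n>0$ tends to the origin, $n$ decays exponentially in $\tau$. Then $z_*=\int n\,d\tau$ is finite and the solution blows up.

\subsection{Below the threshold}
\par For $c_2<0$ the origin of (\ref{inf}) is a sink, so its basin gives an open set of blow-up inputs. On the invariant plane $n=0$ we have $d|v|/d\tau=(c_2+c_1|v|^2)|v|$. The basin therefore contains every point $(v,0)$ with $c_2+c_1|v|^2<0$, and a neighborhood of that point. In other words, every input with $\phi_1\neq0$ and $N<0$ blows up once it is multiplied by a large enough constant.

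\par The asymmetric example of Ref.~\cite{kcsl} has $\alpha=0.5$, $\chi_1=0.375$ and $\chi_2=0.3$, so both $c_j$ are negative. At those parameters the coupling cannot protect any input direction with $\phi_1\ne0$ at high power.

\par The only other way for (\ref{cond}) to fail is $\chi_1=\chi_2=\alpha$. Then $G=2\gamma$, and (\ref{td}) gives $|\dot\theta|\le\gamma+k$. If $\theta(0)>\pi/3$, we have $t<-1/4$ over a distance that does not depend on the power. For $p>\gamma/\alpha$, Eq.~(\ref{pd}) gives $\dot p\ge p(\alpha p-\gamma)/2$ there. All such inputs with large enough $p(0)$ blow up, and they form an open set.

\subsection{Above the threshold}
\par Assume (\ref{cond}) and consider any solution that blows up at $z_*$. Since $|\dot p|/p^2$ is bounded for $p\ge1$, the integral $\int^{z_*}p\,dz$ diverges. By (\ref{td}) the function $\theta-kz$ is nonincreasing. Hence $\theta$ has a limit $\theta_*$ at $z_*$, and $\int^{z_*}Gr\,dz$ converges.

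\par If $0<\theta_*<\pi/2$, then $Gr\ge c_1P_2r$ exceeds a positive multiple of $p$ near $z_*$, which is a contradiction. If $\theta_*=0$, Eq.~(\ref{pd}) gives $\dot p<0$ near $z_*$, which is also impossible. So $\theta_*=\pi/2$, and monotonicity yields $\pi/2-\theta\le k(z_*-z)$. In particular,
\begin{equation}
v=O(z_*-z).
\label{vzero}
\end{equation}

\par It follows from (\ref{inf}) that $\dot n\to-2\alpha$. Thus $n\sim2\alpha(z_*-z)$, $v=O(n)$ and $\tau\to\infty$, and $(v,n)$ tends to the origin exponentially in $\tau$. Because $c_2\ge0$, the only eigenvalue with negative real part is $-2\alpha$. The stable manifold is therefore a curve, tangent to the line
\begin{equation}
v=-\frac{ikn}{\alpha+\chi_2+i\kappa_1}.
\end{equation}
Exactly one of its two branches lies in $n>0$. That branch blows up, and every blow-up solution lies on it. Since $P_1P_2=|v|^2/n^2$, we obtain (\ref{rate}). This completes the proof of (R1). Above the threshold the blow-up inputs form a two-dimensional surface in $\mathbb C^2$, which is a null set.

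\section{Dynamics in the region $k\le\gamma$}\label{weak}
\par We next prove (R2), assuming (\ref{cond}) and $k\le\gamma$. When $t=0$, Eq.~(\ref{td}) gives $\dot t\ge G-2k\ge cp>0$. So a nonzero solution that reaches $t\ge0$ has $t>0$ from then on. It exists for all $z\ge0$, because $\dot p\le0$ whenever $t\geq0$ and $p\ge\gamma/\alpha$.

\subsection{Exceptional inputs}
\par Let $E$ consist of the zero input and the inputs for which $P_1>P_2$ as long as the solution exists. Its complement is the set of inputs that reach $t>0$, and is open. Let $M$ be the set of nonzero inputs in $E$ that do not blow up. By (R1) it is enough to show that $M$ is null.

\par We take
\begin{equation}
W=\frac{1}{P_1(1+P_1)^2}.
\end{equation}
The volume element is $\pi^2dP_1dP_2$ after integration over the phases, so the integral of $W$ over $P_2<P_1$ is $\pi^2$. In this region $2k|\phi_1\phi_2|\le2\gamma P_1$, and (\ref{sys}) gives $\dot P_1/P_1\le2(\alpha P_1-\chi_1P_2)$. Also $\dot W/W=-a\dot P_1/P_1$, where $a=1+2P_1/(1+P_1)$ lies in $[1,3)$. Hence
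\begin{equation}
\operatorname{div}F+\dot W/W\ge\operatorname{div}F-2a(\alpha P_1-\chi_1P_2).
\end{equation}
The right-hand side is an affine function of $a$. By (\ref{div}) its value at $a=1$ is $2(\alpha+\chi_2)P_1-4\alpha P_2>0$, and its value at $a=3$ is $2c_2P_1+4c_1P_2\ge0$. So (\ref{vol}) holds and $E$ is null.

\subsection{Isolation and output power}
\par Consider an input outside $E$. We first show that $t$ stays away from zero. Choose $\xi>0$ so small that $t>\xi$ and $p>\xi^{3/2}$ at some point of the solution. On the side $t=\xi$ of this region, Eq.~(\ref{td}) and $r\ge1-\xi^2$ give
\begin{equation}
\dot t\ge r\left(c\,r\,\xi^{3/2}-2\gamma\xi^2\right).
\end{equation}
On the side $p=\xi^{3/2}$, Eq.~(\ref{pd}) gives
\begin{equation}
\dot p/p\ge2\xi\left(\gamma-\alpha\xi^{3/2}\right)-\tfrac12\epsilon\xi^{3/2}.
\end{equation}
Both bounds are positive for small $\xi$, so the solution never leaves the region. Thus $t_-=\liminf t>0$. We put $r_-=(1-t_-^2)^{1/2}$.

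\par Equation (\ref{md}) reads $\dot m=-2\gamma t\,[m-\epsilon r^2/(4t)]$, and $r^2/t$ decreases with $t$. Therefore
\begin{equation}
0\le\liminf m\le\limsup m\le m_-\equiv\frac{\epsilon r_-^2}{4t_-}.
\label{mlim}
\end{equation}
Since $G$ increases with $p$ and $t$, it follows that $\liminf G\ge\mathcal G(t_-)$, with $\mathcal G$ defined by the formula (\ref{calG}). We claim that
\begin{equation}
r_-\mathcal G(t_-)\le2k .
\label{key}
\end{equation}
If not, then $t_-<1$, and by (\ref{td}) $\dot t$ exceeds a positive constant whenever $z$ is large and $t$ is near $t_-$. This contradicts the definition of $t_-$.

\par Using $k\le\gamma$ and (\ref{calG}) in (\ref{key}), we find
\begin{equation}
\beta r_-+\frac{\epsilon r_-(1-r_-)}{2t_-}\le2\alpha .
\label{key2}
\end{equation}
In particular $\beta r_-^2\le2\alpha$, and by (\ref{calG}) this implies $\mathcal G(t_-)\ge\gamma\beta/\alpha$. Returning to (\ref{key}) we get $r_-\le r_*$, which is (\ref{iso}). Next we insert $\beta\ge2\alpha+\epsilon/2$ in (\ref{key2}) and obtain
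\begin{equation}
\frac{m_-}{\alpha}\le\frac{r_-(1-r_-)}{1+t_--r_-}=\frac{r_-+t_--1}{2}\le\mu .
\end{equation}
Together with (\ref{mlim}) this proves (\ref{power}).

\par The bound (\ref{iso}) is attained by the asymmetric mode of the $\mathcal{PT}$ symmetric case \cite{kcsl}. So detuning, Raman asymmetry and Kerr terms never make the isolation worse than in that case with $\chi=(\chi_1+\chi_2)/2$.

\subsection{Convergence to a single mode}
\par Now let $4\kappa\le c$. Put $r_0=2\alpha/\beta<1$, $t_0=(1-r_0^2)^{1/2}$ and $\rho_0=r_0/(1+t_0)$. Since $r_*\le r_0$, every solution with input outside $E$ approaches the compact convex set
\begin{equation}
K=\left\{(u,m):\ |u|\le\rho_0,\ \ 0\le m\le\frac{\epsilon r_0^2}{4t_0}\right\}.
\end{equation}
We show that the system (\ref{ric}), (\ref{md}) is contracting near $K$.

\par From $\epsilon\le2c$ and $c=2\alpha(1-r_0)/r_0$ we have, on $K$,
\begin{gather}
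\epsilon\le\frac{4\alpha(1-r_0)}{r_0},\qquad N\le\frac{4\gamma(1-r_0)}{r_0},\label{b1}\\
\tfrac12\epsilon p(1+t)\le N,\qquad \kappa p\le\tfrac14N .\label{b2}
\end{gather}
The variational equations are
\begin{align}
\delta\dot u&=-(G+iD+2iku)\,\delta u-u\,(\delta G+i\,\delta D),\nonumber\\
\delta\dot m&=-2\gamma t\,\delta m-\gamma(2m+\epsilon t)\,\delta t,
\end{align}
where
\begin{align}
\delta G&=-\frac{N\,\delta m}{\alpha+m}+\frac{\epsilon p}{2}\,\delta t,\nonumber\\
\delta D&=-\frac{(D-\Delta)\,\delta m}{\alpha+m}+\frac{(\kappa_2-\kappa_1)p}{2}\,\delta t .
\end{align}
From $t=(1-\rho^2)/(1+\rho^2)$ we get $\rho|\delta t|\le r^2|\delta u|$ and $|\delta t|\le2r|\delta u|$. The real part of $G+iD+2iku$ is at least $N+2\gamma(1-\rho)$. By (\ref{b2}), $\epsilon pr^2/2\le N(1-t)$ and $|D-\Delta|\le N/4$. Therefore
\begin{align}
\frac{d|\delta u|}{dz}\le&-\left[Nt+2\gamma(1-\rho)-\tfrac14N\right]|\delta u|\nonumber\\
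&+\frac{\sqrt{17}\,\rho_0N}{4\alpha}\,|\delta m| .
\end{align}

\par We have $1-\rho\ge t_0/2$ and $1-r_0=t_0^2/(1+r_0)$. With (\ref{b1}) these give
\begin{equation}
2\gamma(1-\rho)\ge\frac{Nr_0(1+r_0)}{4t_0}\ge\frac{Nr_0^2}{2t_0}.
\end{equation}
Hence $Nt+2\gamma(1-\rho)\ge Nb$, where $b=(1+t_0^2)/(2t_0)\ge1$. Again by (\ref{b1}),
\begin{equation}
\left(\frac{2m}{t}+\epsilon\right)r\le\frac{\epsilon r_0(1+t_0^2)}{2t_0^2}\le\frac{2\alpha(1+t_0^2)}{1+r_0}\equiv\Gamma_2 .
\end{equation}
Setting $\Gamma_1=\sqrt{17}\rho_0/(3\alpha b)$, we arrive at
\begin{align}
\frac{d|\delta u|}{dz}&\le-\tfrac34Nb\,\bigl(|\delta u|-\Gamma_1|\delta m|\bigr),\nonumber\\
\frac{d|\delta m|}{dz}&\le-2\gamma t\,\bigl(|\delta m|-\Gamma_2|\delta u|\bigr).
\label{contr}
\end{align}
Since $r_0+t_0\le\sqrt2$, the product of the two constants obeys
\begin{align}
\Gamma_1\Gamma_2&=\frac{4\sqrt{17}}{3}\,\frac{r_0t_0}{(1+r_0)(1+t_0)}\nonumber\\
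&=\frac{4\sqrt{17}}{3}\,\frac{r_0+t_0-1}{r_0+t_0+1}\nonumber\\
&\le\frac{4\sqrt{17}}{3}\,(3-2\sqrt2)<0.95 .
\end{align}

\par We may thus choose $\Gamma$ with $\Gamma_1<\Gamma<1/\Gamma_2$ and use the norm $\max\{|\delta u|,\Gamma|\delta m|\}$. By (\ref{contr}), the logarithmic norm of the Jacobian, that is, the largest instantaneous growth rate in this norm, is negative on $K$. By continuity it is below a negative constant on a convex neighborhood of $K$.

\par Each of our solutions eventually stays in that neighborhood. Its velocity $(\dot u,\dot m)$ solves the variational equations and so decays exponentially. The solution therefore converges exponentially to an equilibrium in $K$. The difference of two equilibria in $K$ is annihilated by the average of the Jacobian over the segment joining them. The logarithmic norm is convex, so this average is invertible and the two equilibria coincide. This completes the proof of (R2).

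\par As an illustration, take the asymmetric parameters of Ref.~\cite{kcsl}, namely $\gamma=1$, $\alpha=k=0.5$, $\omega_1=1$ and $\omega_2=0.8$, and raise $\chi$ from $0.3$ to the threshold value $0.5$. Then $r_*=8/17$, and almost every input converges to one mode with $P_1/P_2\le1/16$. For any fixed Kerr coefficients the condition $4\kappa\le c$ holds once $\chi$ is large. As $\chi\to\infty$, we have $P_1/P_2=O(\chi^{-2})$ and $p\to\gamma/\alpha$ in the limiting mode.

\section{Dynamics in the region $k>\gamma$}\label{strong}
\par For $k>\gamma$ the imbalance can oscillate in sign, and another monotone quantity is needed. Throughout this section we assume (\ref{cond}) and $\kappa=0$. The first two subsections prove (R3) and are valid for every $k>0$.

\par The case $\Delta=\epsilon=0$ is settled by the integrals of Ref.~\cite{kcsl}. For $p(0)\ne\gamma/\alpha$ they give $s_1^2+(s_2+2k/\beta)^2=C|\alpha p-\gamma|^{\beta/\alpha}$. As $\beta/\alpha>2$ and $s_1^2+s_2^2\le p^2$, the power is bounded unless $C=0$. From now on $\Delta>0$.

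\subsection{Boundedness}
\par Let $H=\Delta s_0/2-ks_1$ and $h=H/p$, so that $|h|\le\Lambda\equiv(k^2+\Delta^2/4)^{1/2}$. Equations (\ref{pd})--(\ref{s12d}) give
\begin{equation}
\dot H=\sigma H-\tfrac12\Delta Gp,\qquad \dot h=-G\left(\tfrac12\Delta+th\right).
\label{hd}
\end{equation}
With $q=\alpha p-\gamma$ and $\nu=\beta/(2\alpha)$, the function $L=\ln\left(|H|/|q|^{\nu}\right)$ obeys
\begin{equation}
\dot L=-\frac{\Delta G}{2h}-\frac{\epsilon p}{2}+\frac{\beta\epsilon P_1P_2}{q}.
\label{Ld}
\end{equation}
Let $E'$ consist of the zero input and the inputs for which $h\ge\Delta/2$ as long as the solution exists. This set is closed.

\par Take an input outside $E'$. By (\ref{hd}), $\dot h\le-2\gamma(\Delta/2-|h|)$ whenever $|h|<\Delta/2$. So once $h<\Delta/2$, it stays below a constant smaller than $\Delta/2$. Blow-up would require $h\to\Delta/2$ by (\ref{vzero}), and cannot occur. After a finite distance, $h\le-\Delta/4$ holds permanently.

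\par Since $h=\Delta/2$ at $\theta=\pi/2$, the region $h\le0$ has $\theta\le\theta_1$ for some $\theta_1\in(\pi/8,\pi/2)$. For $\pi/8\le\theta\le\theta_1$ we have $Gr/2\ge c_1P_2r/2\ge b'p$ with a constant $b'>0$. Put $V=\ln p+C\theta$ with $C=3\alpha/b'$. For $p\ge\gamma/\alpha$, Eqs.~(\ref{pd}) and (\ref{td}) give
\begin{equation}
\dot V\le\begin{cases}Ck-\sqrt2\,(\alpha p-\gamma),&\theta\le\pi/8,\\ Ck-\alpha p,&\pi/8\le\theta\le\theta_1 .\end{cases}
\end{equation}
Thus $\dot V\le-1$ whenever $p$ exceeds some constant $p_1$, and eventually $p\le p_2\equiv p_1e^{C\pi/2}$. The constant $p_2$ does not depend on the input. If $\chi_2>\alpha$ it can be chosen independent of $\epsilon$, since $c_1\ge c_2>0$.

\par It remains to show that $E'$ is null. By (R1) we may ignore the inputs that blow up. Consider first the solutions in $E'$ with $q>0$ for all $z\ge0$. We use $W=H^{-2}q^{\zeta-1}$ with $\zeta=\min\{1/2,\Delta c_1/(2\alpha\Lambda)\}$. This weight is integrable over $h\ge\Delta/2$, $q>0$, because $\int p^{-1}q^{\zeta-1}dp$ converges. From (\ref{pd}), (\ref{div}) and (\ref{hd}),
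\begin{align}
\operatorname{div}F+\frac{\dot W}{W}&=\frac{\Delta G}{h}+2\alpha\zeta s_0+\frac{2\alpha(1-\zeta)\epsilon P_1P_2}{q}\nonumber\\
&\ge\frac{\Delta(2\gamma+c_1P_2)}{\Lambda}-2\alpha\zeta P_2>0 .
\end{align}
Hence these inputs form a null set.

\par The other nonzero solutions in $E'$ reach $q\le0$. By (\ref{pd}), $q$ then stays nonpositive, and once negative it stays negative. The solutions with $q\equiv0$ from some point on lie on a fixed sphere at an integer value of $z$, so their inputs form a null set. When $q<0$ and $h>0$, Eq.~(\ref{Ld}) gives $\dot L\le-\gamma\Delta/\Lambda$. Then $H$, and with it $p\le2H/\Delta$, decays exponentially. Such solutions lie on the stable manifold of $\phi_1=\phi_2=0$. The eigenvalues of the linear part there are
\begin{equation}
-\tfrac i2(\omega_1+\omega_2)\pm\sqrt{(\gamma+i\Delta/2)^2-k^2},
\end{equation}
and their real parts are nonzero and opposite. The manifold thus has real dimension two, and $E'$ is null.

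\subsection{Convergence for weak Raman asymmetry}
\par Fix $k$, $\gamma$, $\alpha$, $\Delta$ and $\chi_2>\alpha$, and take an input outside $E'$. Eventually $h\le-\Delta/4$ and $p\le p_2$. Let $0<\xi\le\gamma/2$. If $\epsilon$ is small enough, depending on $\xi$ but not on the input, Eq.~(\ref{Ld}) gives $\dot L\ge\gamma\Delta/(2\Lambda)$ whenever $|q|\ge\xi$.

\par Since $L$ is bounded above in that range, the solution must reach $|q|<\xi$. Any later excursion starts at $|q|=\xi$, where $|H|\ge\gamma\Delta/(8\alpha)$. During the excursion $L$ increases and $|H|\le\Lambda p_2$. As $\nu>1$, we conclude that eventually
\begin{equation}
|q|\le\xi\,\max\left\{1,\frac{8\alpha\Lambda p_2}{\gamma\Delta}\right\}.
\label{qsmall}
\end{equation}
So $G$ is eventually within $O(\xi+\epsilon)$ of the constant $G_0=\gamma(\alpha+\chi_2)/\alpha$.

\par With $G=G_0$, Eq.~(\ref{ric}) has two equilibria $u_\pm$ with $u_+u_-=-1$. By (\ref{psi}) one of them, $u_+$, has $t=t_+>0$, and the other has $t<0$. By (\ref{expo}) the ratio $(u-u_+)/(u-u_-)$ decays at the rate $G_0t_+$. Equation (\ref{hd}) gives $h=-\Delta/(2t)>0$ at $u_-$. Hence the compact cap $h\le-\Delta/4$ is attracted uniformly to $u_+$.

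\par At $\epsilon=0$ the point $(u,q)=(u_+,0)$ is a hyperbolic sink of the full reduced system. Indeed the Jacobian is block triangular, with eigenvalues $-G_0t_+\pm i\Delta/t_+$ and $-2\gamma t_+$. This point therefore has a fixed neighborhood $U$ which, for all small $\epsilon$, is attracted exponentially to a single equilibrium with $t>0$.

\par Choose a distance $\ell$ over which Eq.~(\ref{ric}) with $G=G_0$ carries the whole cap into a sufficiently small disk around $u_+$. Then choose $\xi$, and after it $\epsilon_0$, small enough. For $\epsilon\le\epsilon_0$, continuous dependence over an interval of length $\ell$, together with (\ref{qsmall}), shows that the solution enters $U$. This completes the proof of (R3). Under (\ref{raman}) we have $\epsilon=\chi\Delta/\omega_2$, so the result applies when $\omega_2$ is large at fixed $\Delta$ and $\chi$.

\subsection{Bistability}
\par We now prove (R4), which shows that a single attracting mode cannot be expected for all parameters when $k>\gamma$. We impose (\ref{raman}) with $\chi>\alpha$ and put
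\begin{equation}
J=\frac{\chi}{\omega_2},\qquad k_c=\frac{\gamma(\alpha+\chi)}{2\alpha},
\end{equation}
so that $\epsilon=J\Delta$. There are two ways of letting $\Delta\to0$ in (\ref{Phi}). At fixed $t\in(0,1)$, we have $\Phi\to k_c^2(1-t^2)$. At fixed $\Omega=\Delta/t>0$, we have $\Phi\to\Psi(\Omega)$, where
\begin{equation}
\Psi(\Omega)=\gamma^2\left[1+\frac{2(\chi-\alpha)}{4\alpha+J\Omega}\right]^2+\frac{\Omega^2}{4}.
\end{equation}
In both parametrizations $\Phi$ extends smoothly to $\Delta=0$. The function $\Psi$ is strictly convex on $\Omega\ge0$ and tends to infinity, with $\Psi(0)=k_c^2$ and $\Psi'(0)<0$.

\par Given $k>\gamma$, the value $\chi_c=\alpha(2k/\gamma-1)$ exceeds $\alpha$ and makes $k_c=k$. For $\chi=\chi_c$ we then have $\min\Psi<k^2$. By continuity, for $\chi$ slightly above $\chi_c$,
\begin{equation}
\min\Psi<k^2<k_c^2 .
\label{window}
\end{equation}
Under (\ref{window}), the equation $k_c^2(1-t^2)=k^2$ has a simple root in $(0,1)$ with negative slope. The equation $\Psi=k^2$ has a simple root $\Omega_1>0$ with $\Psi'(\Omega_1)>0$. By the implicit function theorem both roots persist for small $\Delta>0$. They give two solutions of (\ref{Phi}),
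\begin{equation}
t=\sqrt{1-k^2/k_c^2}+O(\Delta),\quad t=\Delta/\Omega_1+O(\Delta^2).
\end{equation}
Both have $\Phi'(t)<0$, the second because $\Omega$ decreases as $t$ increases. By Sec.~\ref{modes}, both modes are exponentially stable.

\par The first mode continues the asymmetric mode of Ref.~\cite{kcsl}. For the second, $P_1/P_2\to1$ as $\Delta\to0$, whereas $r_*\to k/k_c<1$. It therefore violates (\ref{iso}) and attracts an open set of inputs. This proves (R4). There is no conflict with (R3), since $\epsilon_0$ depends on $\Delta$.

\section{Inputs through a single waveguide}\label{single}
\par A diode is fed through one port at a time. Such inputs form a null set, so they need a separate argument. Let (\ref{cond}) hold and $\kappa=0$. An input with $\phi_1(0)=0$ has $t=1$ and $h=-\Delta/2$, and lies in neither $E$ nor $E'$.

\par Consider $\phi_2(0)=0$, first for $\Delta>0$. Then $h(0)=\Delta/2$, and (\ref{hd}) can be written as
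\begin{equation}
\frac{d}{dz}\left(h-\tfrac12\Delta\right)=-Gt\left(h-\tfrac12\Delta\right)-\tfrac12G\Delta(1+t).
\end{equation}
Since $\dot\phi_2(0)\ne0$, we have $1+t>0$ for small $z>0$, and hence $h<\Delta/2$ there. The input is not in $E'$, and eventually $h\le-\Delta/4$. If $t$ stayed negative, Eq.~(\ref{hd}) would then give $\dot h\le-\gamma\Delta$ forever, which contradicts $|h|\le\Lambda$. So the input is not in $E$ either.

\par For $\Delta=0$ only $E$ has to be considered. The ratio $v=\phi_2/\phi_1$ obeys $\dot v=Gv+ik(1-v^2)$ with $v(0)=0$. It stays purely imaginary, and $\operatorname{Im}v$ grows at a rate of at least $k$. By (\ref{vzero}) there is no blow-up before $|v|$ reaches $1$, so the input is not in $E$. This proves (R5).

\section{Summary}\label{summary}
\par We have analyzed the asymmetric Raman-coupled waveguide system without using integrals of motion, and have found two sharp thresholds. The first, $\chi=\alpha$, separates an open blow-up region from a single blow-up trajectory, whatever the detuning, the linear coupling and the Kerr terms. The second is $k=\gamma$. For $\chi>\alpha$ and $k\le\gamma$, almost every input is transported to the second waveguide with the isolation (\ref{iso}) and the power (\ref{power}). In the model of Ref.~\cite{kcsl}, light launched at any power into either waveguide then converges to one and the same mode. For $k>\gamma$, in the absence of Kerr terms, almost all solutions of the detuned system remain bounded, and they converge to one mode if the Raman asymmetry is weak. For every such $k$, however, a stable mode with almost no isolation can occur.

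\par Some limits of these results should be kept in mind. The bounds on the power are asymptotic, and inputs close to the surviving blow-up trajectory make arbitrarily large excursions before they settle. The constant $\epsilon_0$ in (R3) is not explicit. We have not shown that bounded solutions converge when $k>\gamma$ and $\epsilon>\epsilon_0$, or when $4\kappa>c$. For $k>\gamma$ with Kerr terms, we have established only (R1).

\end{document}
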